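# GAUSSIAN PROCESS BINARY REGRESSION WITH AN ARBITRARY HYPER-PRIOR: POSTERIOR CONSISTENCY AND ITS EXCEPTIONS

Claude

*Autonomous unpublished manuscript*

Let the response probability in a binary regression be modeled by a stationary Gaussian process, with random scale and bandwidth, passed through a link function. Known $L_1$-consistency theorems for this prior restrict the tails of the hyper-prior. We show that no restriction is needed when the covariates have a density and the kernel belongs to a class containing the Matérn and squared exponential kernels. Whatever the hyper-prior, the posterior is consistent at every measurable response function outside an explicit one-parameter family. Every member of the family is a point of inconsistency for some hyper-prior. In centered probit and logit models the only exception is the constant $1/2$. There, for a Matérn kernel of order $\alpha$ in dimension $d$, the critical upper tail of the inverse bandwidth is $\exp(-L^{d^2/(d+4\alpha)})$. Fixed designs and singular covariate distributions are also treated.

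**1. Introduction.** Let $Y$ be a binary response with success probability $p(x)$ at the covariate value $x\in\mathbb R^d$. A standard prior takes $p=H(\eta)$, where $H$ is a link function and $\eta$ is a Gaussian process with kernel $\tau^{-1}\sigma_0(\lambda x,\lambda x')$. The precision $\tau$ and the inverse bandwidth $\lambda$ are themselves random. Ghosal and Roy [11] proved $L_1$-consistency of the posterior when the true $\eta$ is continuous and $\sigma_0$ has at least $d+3$ derivatives. They need exponentially thin tails on both hyper-parameters, such as $\mathrm P(\lambda>L)=O(e^{-bL^s})$ with $s>d$. This excludes a gamma prior on $\tau$ and lognormal or half-Cauchy priors on $\lambda$.

In this paper we find exactly which response functions are points of consistency for *every* hyper-prior. For covariates with a density, they are all measurable functions except the prior means $\mathrm E(p(\cdot)\mid\tau)$ and the constant $1/2$. The kernel need not be differentiable, and the truth may be discontinuous or take the values 0 and 1. The exceptions cannot be removed, so the statement "every hyper-prior is consistent everywhere" is false. For centered Matérn priors we determine the tail condition that restores it. The critical exponent is $d^2/(d+4\alpha)$, which is smaller than $d$ and tends to zero as the smoothness grows.

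The proofs rest on an auxiliary result about excursion sets. If $\lambda\le K$, then, outside an event of probability $Ce^{-cK^d}$, the set where the process exceeds a given function nearly coincides with the set where some polynomial of degree $O(K)$ does. This statement does not involve the scale of the process, which is why $\tau$ can be left free. When $\lambda$ is of order $n^{1/d}$ or more, we use no sieve. We show instead that averages of $p$ concentrate at their prior means.

Van der Vaart and van Zanten [15] obtained contraction rates for fixed Gaussian priors. In [16] they obtained adaptive rates for analytic kernels with fixed $\tau$ and a tail of order $\exp(-DL^d\log^qL)$ on $\lambda$. See also [7] for consistency and [10] for Matérn priors in regression with normal errors. Heavy-tailed priors on $\lambda$ are treated in [6], mainly through tempered posteriors. Jiang et al. [12] observe that a lognormal prior on $\lambda$ obstructs the usual sieves. They avoid sieves in normal regression with known variance by testing the size of the residuals. No such test exists for binary data, since a Bernoulli variable with a random mean is again Bernoulli.

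The results closest in spirit to ours concern priors on step functions. Diaconis and Freedman [9] discovered that such hierarchical priors can be inconsistent at $p\equiv1/2$. Coram and Lalley [8] proved consistency at all other functions for random step functions on an interval, with any prior of infinite support on the number of jumps. From these papers we take the idea of treating models of complexity comparable to $n$ separately. We also use the testing method of [14, 2] and the method of moments under local nondeterminism of [3, 13].

The results are stated in Section 2. Section 3 bounds the marginal likelihood from below, and Section 4 contains the estimates for Gaussian processes. Tests are constructed in Section 5, and the proofs are completed in Section 6.

**2. Main results.** After rescaling, the covariates lie in $\mathfrak X=[-1/2,1/2]^d$. The prior $\Pi$ is the law of

$$p=H(\eta),\qquad \eta(x)=\mu(x)+aW(\lambda x),\qquad a=\tau^{-1/2}.\tag{2.1}$$

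The pair $\theta=(a,\lambda)$ is independent of $W$. Its law $\pi$, the hyper-prior, is *any* probability measure on $(0,\infty)^2$. We write $\Pi_\theta$ for the prior given $\theta$, and $V=W(\lambda\,\cdot)$. The following assumption is in force throughout.

ASSUMPTION (P). The link $H$ is a continuous, strictly increasing distribution function on $\mathbb R$, and $\mu$ is continuous. The process $W$ is a centered stationary Gaussian field on $\mathbb R^d$ with unit variance and a finite spectral density $s$. For some $C_0\ge1$ and $0<\gamma\le1$,

$$s(\omega')(1+|\omega'|)^{d+\gamma}\le C_0\,s(\omega)(1+|\omega|)^{d+\gamma}\qquad\text{whenever }|\omega'|\ge C_0|\omega|.\tag{2.2}$$

The squared exponential kernel satisfies (2.2). So does every kernel *of Matérn type of order* $\alpha>0$, by which we mean that $s(\omega)\asymp(1+|\omega|)^{-d-2\alpha}$. With $\underline s(r)=\inf_{|\omega|\le r}s(\omega)$, condition (2.2) gives

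$$s(\omega)\le C_0\,\underline s(r)\Big(\frac{1+r}{1+|\omega|}\Big)^{d+\gamma}\qquad\text{for }|\omega|\ge C_0r.\tag{2.3}$$

Hence $s(\omega)\le C(1+|\omega|)^{-d-\gamma}$, so that $W$ has continuous paths. Also $\underline s(r)>0$ for small $r$.

The data $D_n$ are $n$ independent pairs $(X_i,Y_i)$ with $P_0(Y_i=1\mid X_i)=p_0(X_i)$. For covariates sampled from $Q$, we put $Q_n=Q$ and allow any measurable $p_0:\mathfrak X\to[0,1]$. For a triangular array of design points, $Q_n$ is their empirical measure and $p_0$ is any continuous function into $[0,1]$. Let $\|f\|_n=\int|f|\,dQ_n$. The posterior is *consistent* at $p_0$ if, for every $\varepsilon>0$,

$$\mathrm E_0\,\Pi(\|p-p_0\|_n>\varepsilon\mid D_n)\to0 .$$

It is *exponentially consistent* if this quantity is eventually at most $e^{-cn}$ for some $c=c(\varepsilon)>0$. In that case the posterior probability tends to zero almost surely.

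With $Z$ standard normal, the prior mean of $p$ given $\theta$ is

$$q_a(x)=\mathrm EH(\mu(x)+aZ).$$

Put $q_0=H(\mu)$ and $q_\infty\equiv1/2$. Then $a\mapsto q_a$ is continuous from $[0,\infty]$ to $C(\mathfrak X)$. Let $\mathcal A\subset[0,\infty]$ be the closed support of the law of $a$. The next condition is used only where it is mentioned.

ASSUMPTION (T). $\limsup_{L\to\infty}L^{-d}\log\pi(\lambda>L)<0$.

2.1. *Random covariate.*

THEOREM 1. *Let $Q$ have a Lebesgue density and let $\pi$ be arbitrary. The posterior is exponentially consistent at every $p_0$ such that $Q(p_0\ne q_a)>0$ for all $a\in\mathcal A\setminus\{0\}$. Under Assumption* (T) *it is exponentially consistent at every $p_0$.*

THEOREM 2. *Let $Q$ have a Lebesgue density and let $p_0=q_{a_0}$ with $0<a_0\le\infty$. For any hyper-prior $\pi_0$ and any $0<w<1$, there is an absolutely continuous $\pi'$ such that the posterior under $(1-w)\pi_0+w\pi'$ is inconsistent at $p_0$.*

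COROLLARY 1. *Let $Q$ have a Lebesgue density. The posterior is consistent at $p_0$ for every hyper-prior if and only if $p_0$ is not $Q$-almost everywhere equal to any $q_a$, $0<a\le\infty$. If $\mu=0$ and $H$ is symmetric, the only exception is $p_0\equiv1/2$.*

2.2. *Designed covariate.* The following condition replaces the existence of a density. It holds for regular grids.

ASSUMPTION (D). For every $\beta>0$ there is an $M$ such that, for large $n$, some measure $\nu\le Q_n$ of total mass at least $1-\beta$ gives mass at most $M/n$ to every cube of side $n^{-1/d}$.

THEOREM 3. *Let the design satisfy Assumption* (D) *and let $\pi$ be arbitrary. The posterior is exponentially consistent at $p_0$ if $\liminf_n\|p_0-q_a\|_n>0$ for all $a\in\mathcal A\setminus\{0\}$, or if Assumption* (T) *holds.*

2.3. *Arbitrary covariates.* Now $Q$ may be singular, and the design may cluster in any way.

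THEOREM 4. *Suppose that either* (i) *$a$ is bounded under $\pi$, or* (ii) *the kernel is of Matérn type of noninteger order. For any covariate distribution or design, the posterior is exponentially consistent at $p_0$ if*

$$\lim_{\delta\downarrow0}\limsup_nQ_n(|p_0-q_a|\le\delta)=0\qquad\text{for all }a\in\mathcal A,\tag{2.4}$$

*or if Assumption* (T) *holds.*

For a random covariate, (2.4) says that $Q(p_0=q_a)=0$. Case (ii) includes the usual Matérn kernels of orders $1/2$, $3/2$ and $5/2$.

2.4. *The exceptional function.* We examine the exception in the standard centered model.

ASSUMPTION (C). The mean $\mu$ is zero. The link $H$ is the distribution function of $\Gamma^{1/2}Z$, where $\Gamma>0$ is independent of $Z$ and $\mathrm E\Gamma^{-1}<\infty$. The covariates are random, with a density bounded away from $0$ and $\infty$ on $\mathfrak X$.

The probit link has $\Gamma=1$. The logit link is also a normal scale mixture [1]. Comparing characteristic functions gives $\Gamma=\sum_{k\ge1}2E_k/k^2$ with independent standard exponential $E_k$, so $\mathrm E\Gamma^{-1}\le 2\,\mathrm E(E_1+E_2)^{-1}=2$.

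THEOREM 5. *Let Assumption* (C) *hold.*

(a) *Suppose that $m_n\to\infty$, $m_n=o(n)$, $\Pi(\|\eta\|_\infty^2\le m_n/n)\ge e^{-m_n}$, and*

$$m_n^{-1}\log\pi(\lambda^d>cn^2/m_n)\to-\infty\qquad\text{for every }c>0.$$

*Then the posterior is consistent at every $p_0$.*

(b) *Let the kernel be of Matérn type of order $\alpha$ and put $r=d^2/(d+4\alpha)$. If $L^{-r}\log\pi(\lambda>L)\to-\infty$ as $L\to\infty$, the posterior is consistent at every $p_0$.*

(c) *For the same kernels, suppose that $L^{-r}\log\pi(\lambda>L)\to0$ and that $a$, $1/a$ and $1/\lambda$ are bounded under $\pi$. If $p_0\equiv1/2$, then $\Pi(\|p-p_0\|_n\le\varepsilon_0\mid D_n)\to0$ in probability for some $\varepsilon_0>0$.*

COROLLARY 2. *Let Assumption* (C) *hold.*

(i) *With the squared exponential kernel, a lognormal $\lambda$ and any independent prior on $\tau$, the posterior is consistent at every $p_0$.*

(ii) *With a kernel of Matérn type, fixed $\tau$ and a gamma prior on the bandwidth $1/\lambda$, it is inconsistent at $p_0\equiv1/2$.*

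2.5. *Remarks.*

REMARK 1. The exceptions arise as follows. When $\lambda^d\gg n^2$, the values $V(X_i)$ are nearly independent. The data then look like a sample from $q_a$, although the paths of $p$ are far from $q_a$. If $p_0=q_a$, the likelihood does not penalize such $\lambda$, and only the hyper-prior can.

REMARK 2. Unlike [11], we assume stationarity. Corollary 1 is an exact characterization, but we do not claim that (2.4) is necessary. We also leave open whether conditions (i) and (ii) can both be dropped from Theorem 4.

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $n$, $\theta$ or the integer $K$ used later.

**3. Prior positivity.** Let $\ell_n(p)$ be the likelihood ratio of $p$ to $p_0$, and let $I_n=\int\ell_n\,d\Pi$. By Bayes' formula, for any test $\phi$, set $\mathcal U$ and number $z>0$,

$$\mathrm E_0\Pi(\mathcal U\mid D_n)\le\mathrm E_0\phi+P_0(I_n<z)+z^{-1}\int_{\mathcal U}\mathrm E_p(1-\phi)\,d\Pi(p).\tag{3.1}$$

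LEMMA 1. *If $\int(p-p_0)^2/\{p(1-p)\}\,dQ_n\le\chi$ for all $p\in B$, then*

$$P_0\big(I_n<\Pi(B)e^{-n\chi-t}\big)\le e^{-t}.$$

*For every $\chi>0$ there is such a set $B$, independent of $n$, with $\Pi(B)>0$.*

PROOF. Direct calculation gives $\mathrm E_0\ell_n(p)^{-1}\le e^{n\chi}$ for $p\in B$. By Jensen's inequality, $\mathrm E_0I_n^{-1}\le e^{n\chi}/\Pi(B)$. Markov's inequality now gives the first claim.

Truncating $p_0$ to $[\delta,1-\delta]$, with $\delta<1/2$, gives a function for which the integrand is at most $2\delta$. For a random covariate, approximate this function in $L_2(Q)$ by a continuous one with the same range. We may then take for $B$ a small uniform ball around a continuous function with values in $(0,1)$.

It remains to see that $V$ has full support in $C(\mathfrak X)$. The support of a centered Gaussian measure is the closed subspace annihilated by the functionals of variance zero ([4], Section 3.6). If a signed measure $\varrho$ on $\mathfrak X$ has $\operatorname{var}\int V\,d\varrho=0$, its Fourier transform vanishes near the origin, because $s$ is positive there. By analyticity, $\varrho=0$. □

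Apply (3.1) and Lemma 1 with $\chi$ small and $t=n\chi$. We see that exponential consistency follows once we have, for each $\varepsilon>0$, tests with

$$\mathrm E_0\phi_n+\int_{\|p-p_0\|_n>\varepsilon}\mathrm E_p(1-\phi_n)\,d\Pi(p)\le Ce^{-cn}.\tag{3.2}$$

**4. Tail probabilities and excursion sets.** The process $V$ has spectral density $s_\lambda(\omega)=\lambda^{-d}s(\omega/\lambda)$. Call a measure $\nu$ on $\mathfrak X$ *$(\Lambda,\rho)$-spread* if its total mass is at most one and every cube of side $1/\Lambda$ has mass at most $\rho$.

We use the Gaussian concentration inequality ([5], Theorem 5.6) in the following form. Let $U$ be a centered Gaussian element of $L_2(\nu)$ whose covariance operator has norm at most $\varsigma$. If $F$ is 1-Lipschitz on $L_2(\nu)$, then

$$\mathrm P\{F(U)>\mathrm EF(U)+t\}\le e^{-t^2/(2\varsigma)}.\tag{4.1}$$

LEMMA 2. *Let $\nu$ be $(\Lambda,\rho)$-spread and let $\lambda\ge\Lambda$.*

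(i) *A stationary field with spectral density at most $\lambda^{-d}(1+|\omega|/\lambda)^{-d-\gamma/2}$ has variance at most $C$, and its covariance operator on $L_2(\nu)$ has norm at most $C\rho$. The latter bound also holds for $V$.*

(ii) *Let $\psi:\mathfrak X\times\mathbb R\to[-1,1]$ be measurable, with $\psi(x,\cdot)$ monotone for each $x$. Then $F=\int\psi(x,V(x))\,d\nu(x)$ satisfies $\mathrm P(|F-\mathrm EF|>t)\le2e^{-ct^4/\rho}$.*

PROOF. (i) The density is dominated by that of a Matérn kernel bounded by $Ce^{-\lambda|x-y|/2}$. Domination of spectral densities implies domination of covariance operators. Since $\sup_x\int e^{-\lambda|x-y|/2}\,d\nu(y)\le C\rho$, Schur's test gives the norm bound.

(ii) Let $\psi^*(x,v)$ be the larger of the averages of $\psi(x,\cdot)$ over $[v-t/2,v]$ and $[v,v+t/2]$. Then $\psi^*\ge\psi$, and $\psi^*$ is $(4/t)$-Lipschitz in $v$. Shifting the standard normal density by $y$ changes it by at most $|y|$ in $L_1$. Hence $\mathrm E\psi^*(x,Z)\le\mathrm E\psi(x,Z)+t/2$. Apply (4.1) to $\int\psi^*(x,V(x))\,d\nu(x)$, and repeat the argument with $-\psi$. □

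For a finite set $S$, let $v_S(x)$ be the conditional variance of $V(x)$ given the values of $V$ on $S$. Suppose that $F(x)=(2\pi)^{-d}\int e^{i\omega\cdot x}\hat F(\omega)\,d\omega$ is real and vanishes on $S$. For any real coefficients $c_z$,

$$F(x)=(2\pi)^{-d}\int\Big(e^{i\omega\cdot x}-\sum_{z\in S}c_ze^{i\omega\cdot z}\Big)\hat F(\omega)\,d\omega .$$

The Cauchy–Schwarz inequality therefore gives the standard bound

$$v_S(x)\ge(2\pi)^{2d}F(x)^2\Big/\int|\hat F|^2/s_\lambda .\tag{4.2}$$

Given an integer $K\ge1$, put $R=K/\lambda$ and $c_1=2\sqrt d$. Let $w(1)=1$ and $w(t)=(t/4)^{2dK}$ for $0<t<1$, and define

$$b=R^d\sup_{0<t\le1}w(t)\,\underline s(c_1tR).\tag{4.3}$$

Then $b>0$. Also $b\le C$, because $\int s=1$ forces $\underline s(r)\le Cr^{-d}$.

LEMMA 3. *There are constants $c_2$ and $C$, depending only on $d$, such that $c_2b\le1$ and*

$$\nu\{x:v_S(x)<c_2b\}\le CM|S|K^{-d}$$

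*for every finite $S\subset\mathfrak X$ and every $(K,MK^{-d})$-spread measure $\nu$.*

PROOF. Choose $t$ attaining at least half the supremum in (4.3). Let $y(x)$ have coordinates $y_k=\sin(\pi tx_k/2)/\sin(\pi t/2)$. Then $|y_k|\le1/t$ everywhere. On $\mathfrak X$ we have $|y_k|\le2^{-1/2}\le dy_k/dx_k$.

Consider polynomials $P$ of degree less than $K$ in each variable. Let $\|P\|^2$ be the mean of $P(\cos\vartheta_1,\dots,\cos\vartheta_d)^2$ over $\vartheta\in[0,2\pi]^d$. Products of the normalized Chebyshev polynomials $1,\sqrt2T_1,\dots,\sqrt2T_{K-1}$ form an orthonormal basis $\{e_j\}$. Put

$$F(x)=P(y(x))\prod_k\frac{\sin tx_k}{tx_k}.$$

The transform $\hat F$ vanishes outside $|\omega|\le c_1tK$. The factor $P(y(x))$ has period $4/t$ in each coordinate, so $\int F^2$ is at most $Ct^{-d}$ times the mean of $P(y(x))^2$ over a period.

For $t=1$ this mean equals $\|P\|^2$. For $t<1$ it is at most $(2K)^d(2/t)^{2d(K-1)}\|P\|^2$, because $|T_j(y_k)|\le(2/t)^j$. In both cases $\int F^2\le C\|P\|^2/w(t)$.

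By (4.2) and Plancherel's identity, if $P$ vanishes on $y(S)$, then $v_S(x)\ge cbK^{-d}P(y(x))^2/\|P\|^2$ on $\mathfrak X$. Maximizing over such $P$ gives

$$v_S(x)\ge cbK^{-d}\Big\{\sum_je_j(y(x))^2-\sum_lP_l(y(x))^2\Big\}.\tag{4.4}$$

Here the $P_l$, at most $|S|$ in number, form an orthonormal basis of the orthogonal complement of these polynomials.

For $x\in\mathfrak X$ write $y_k=\cos\vartheta_k$, with $\vartheta_k\in[\pi/4,3\pi/4]$. The first sum in (4.4) is a product of the $d$ factors

$$1+2\sum_{j=1}^{K-1}\cos^2j\vartheta_k=K-\frac12+\frac{\sin(2K-1)\vartheta_k}{2\sin\vartheta_k}\ge\max\Big(1,K-\frac54\Big)\ge\frac K3 .$$

To bound the second sum, let $\nu'$ be the image of $\nu$ under $x\mapsto\vartheta$. Since $|d\vartheta_k/dx_k|\ge2^{-1/2}$, it gives mass at most $2^dMK^{-d}$ to cubes of side $1/K$. Let $\varphi$ be a Schwartz function with $\hat\varphi=1$ on $[-1,1]^d$, and put $\varphi_K=K^d\varphi(K\cdot)$.

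The trigonometric polynomial $G(\vartheta)=P(\cos\vartheta)$ equals $G*\varphi_K$. Hence $G^2\le C\,G^2*|\varphi_K|$. The periodization of $\int|\varphi_K(\vartheta-\cdot)|\,d\nu'(\vartheta)$ is bounded by $CM$, so $\int G^2\,d\nu'\le CM\|P\|^2$.

Thus the second sum in (4.4) has $\nu$-integral at most $CM|S|$. By Markov's inequality, it exceeds $(K/3)^d/2$ on a set of mass at most $CM|S|K^{-d}$. Finally, decrease $c_2$ if necessary so that $c_2b\le1$. □

Let $\operatorname{sgn}z$ be $1$ for $z>0$ and $-1$ otherwise.

THEOREM 6. *For $0<\beta<1$ and $M\ge1$ there are constants $A$, $c$ and $C$ with the following property. Let $K\ge1$ be an integer, let $0<\lambda\le K$, and let $\nu$ be $(K,MK^{-d})$-spread. There are a number $0<\delta\le1$ and a random polynomial $u$ of degree less than $AK$ such that, for each measurable $f:\mathfrak X\to[-\infty,\infty]$, with probability at least $1-Ce^{-cK^d}$,*

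$$\nu\{|V-f|\le\delta\}\le\beta\qquad\text{and}\qquad\|V-u\|_{L_2(\nu)}\le\beta\delta.\tag{4.5}$$

*On this event, $\nu\{\operatorname{sgn}(V-f)\ne\operatorname{sgn}(u-f)\}\le2\beta$. For a kernel of Matérn type of order $\alpha$, we have $\delta\ge c(\lambda/K)^\alpha$.*

PROOF. Put $\kappa=\beta/6$, $\delta=\kappa(c_2b)^{1/2}$ and $J=\nu\{|V-f|\le\delta\}$. Let $k=\lfloor\kappa K^d/(CM)\rfloor$, with $C$ from Lemma 3. For $1\le j\le k$,

$$\mathrm EJ^j=\int\mathrm P\{|V(x_i)-f(x_i)|\le\delta,\ i\le j\}\,d\nu(x_1)\cdots d\nu(x_j).$$

Let $S=\{x_1,\dots,x_{j-1}\}$ and condition on the values of $V$ on $S$. If $v_S(x_j)\ge c_2b$, the $j$th event has conditional probability at most $\kappa$. By Lemma 3, the remaining $x_j$ have mass at most $\kappa$. Hence $\mathrm EJ^j\le2\kappa\,\mathrm EJ^{j-1}$. It follows that $\mathrm EJ^k\le(2\kappa)^k$ and $\mathrm P(J>\beta)\le3^{-k}$.

For the second inequality in (4.5), let $B\ge C_0c_1$ be a large integer. Use the spectral representation to write $V=V_1+V_2$. The two terms are independent and come from the frequencies $|\omega|\le BR$ and $|\omega|>BR$ of $W$. Let $u$ be the Taylor polynomial of $V_1$ at the origin, of degree $N-1$, where $N=B^2K$. The remainder of $e^{iy}$ is at most $(e|y|/N)^N$ in modulus. Therefore, on $\mathfrak X$,

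$$\operatorname{var}(V_1-u)\le(C/B)^{2N}\int_{|\omega|\le BR}\Big(\frac{|\omega|}{BR}\Big)^{2N}s(\omega)\,d\omega .$$

For $0<|\omega|\le BR$ put $t=\min\{1,|\omega|/(C_0c_1R)\}$. Then $|\omega|/(BR)\le t$. By (2.3) and (4.3),

$$s(\omega)\le C_0\,\underline s(c_1tR)\le C_0bR^{-d}(4/t)^{2dK}.$$

As $N\ge dK$, the powers of $t$ cancel, and

$$\operatorname{var}(V_1-u)\le CbB^d4^{2dK}(C/B)^{2B^2K}\le bB^{-\gamma/2}K^{-d}$$

for all $K\ge1$, once $B$ is large enough.

For $|\omega|>BR$, use (2.3) with $r=c_1R$ and recall that $R\ge1$. This gives $s(\omega)\le CbR^{-d}(R/|\omega|)^{d+\gamma}$. The spectral density of $V_2$ is therefore at most

$$CbB^{-\gamma/2}K^{-d}(1+|\omega|/K)^{-d-\gamma/2}.$$

Apply Lemma 2(i) to $V_2$, and bound the norm of the covariance operator of $V_1-u$ by its trace. We find that the covariance operator of $V-u$ has trace at most $CbB^{-\gamma/2}$ and norm at most $CMbB^{-\gamma/2}K^{-d}$. By (4.1),

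$$\mathrm P\big(\|V-u\|^2_{L_2(\nu)}>CMbB^{-\gamma/2}\big)\le e^{-K^d}.$$

Choose $B$ so that also $CMB^{-\gamma/2}\le\beta^2\kappa^2c_2$, and take $A=B^2$. This proves (4.5).

The two signs can differ only where $|V-f|\le\delta$ or $|V-u|>\delta$. These sets have total mass at most $\beta+\beta^2$. In the Matérn case, $b\ge R^d\underline s(c_1R)\ge cR^{-2\alpha}$. □

**5. Test construction.** For $|g|\le1$ put

$$\mathbb T_n(g)=n^{-1}\sum_ig(X_i)\{Y_i-p_0(X_i)\},$$

so that $\mathrm E_p\mathbb T_n(g)=\int g(p-p_0)\,dQ_n$. Let $f_0=H^{-1}(p_0)-\mu$, with values in $[-\infty,\infty]$, and let $g_u=\operatorname{sgn}(u-f_0)$. Since $g_u=\operatorname{sgn}\{H(\mu+u)-p_0\}$, we have two lower bounds:

$$\int g_u(p-p_0)\,dQ_n\ge\|p-p_0\|_n-2Q_n\{g_u\ne\operatorname{sgn}(p-p_0)\},\tag{5.1}$$

$$\int g_u(p-p_0)\,dQ_n\ge\|p-p_0\|_n-2\|p-H(\mu+u)\|_n.\tag{5.2}$$

LEMMA 4. *There is a universal $c_0>0$ with the following property. Let $\mathcal G$ be either a set of at most $N$ functions bounded by one, or the class $\{g_u:u\in\mathcal V\}$ for a linear space $\mathcal V$ of dimension at most $N$. Suppose that $1\le N\le c_0nt^2$. Then the test $\phi=1\{\sup_{\mathcal G}\mathbb T_n(g)>t/2\}$ satisfies $\mathrm E_0\phi\le e^{-nt^2/32}$. Moreover, $\mathrm E_p(1-\phi)\le e^{-nt^2/8}$ whenever $\int g(p-p_0)\,dQ_n\ge t$ for some $g\in\mathcal G$.*

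PROOF. The sets $\{u>f_0\}$, $u\in\mathcal V$, form a class of VC dimension $O(N)$ ([18], Section 2.6). In both cases, symmetrization and the entropy integral bound ([18], Sections 2.2, 2.3 and 2.6) give

$$\mathrm E_0\sup_{\mathcal G}\mathbb T_n(g)\le C(N/n)^{1/2}\le t/4 .$$

These steps do not require identically distributed observations. Changing one observation changes the supremum by at most $2/n$, so the bounded differences inequality ([5], Theorem 6.2) gives the first claim. The second is Hoeffding's inequality. □

At $p_0\equiv1/2$ linear statistics cannot detect a large $\lambda$, so we use pairs of nearby observations. Under Assumption (C), the function $\tilde H=2H-1$ is odd, increasing and Lipschitz, and $\tilde H'(0)>0$.

LEMMA 5. *Let Assumption* (C) *hold and let $p_0\equiv1/2$. Let $a_1>0$, and let $K$ be integers with $K^d\asymp n$. There are $c_3,c_4>0$ such that, for any integers $N\to\infty$ with $N=o(n)$, there are tests with $\mathrm E_0\phi_n\to0$ and*

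$$\int\mathrm E_p(1-\phi_n)\,d\Pi_\theta\le2e^{-c_4N}\qquad\text{for }a\ge a_1,\quad K^d\le\lambda^d\le c_3n^2/N.$$

PROOF. For $0<\kappa\le1/2$ define the Lipschitz function

$$\psi(v,v')=\tilde H(a_1/2)^2\min\{1,(|v|-1)_+\}-(2-|v|/\kappa)_+-2|v-v'|/\kappa .$$

We claim that $\psi(v,v')\le\tilde H(av)\tilde H(av')$ for $a\ge a_1$. If $|v|\le\kappa$ or $|v-v'|\ge\kappa$, then $\psi\le-1$. Otherwise $v$ and $v'$ have the same sign, and $|v|>1$ implies $|v'|>1/2$. The claim follows. Choose $\kappa$ small, and then $\xi$ small, so that

$$\mathrm E\psi(V(x),V(x'))\ge c_5>0\qquad\text{whenever }\lambda|x-x'|\le\xi\sqrt d.$$

Put $L^d=c_3n^2/N$. Divide $\mathfrak X$ into cubic cells of side $1/K$, and divide each cell into subcells of side between $\xi/(2L)$ and $\xi/L$. We seek $N$ pairs of covariates such that each pair shares a subcell and different pairs lie in different cells.

Choose $n_1\asymp n$, with $n_1\le n/2$, so small that any $n_1$ cells have mass at most $1/4$. With probability tending to one, the first $n_1$ covariates occupy at least $n_1/2$ cells. Mark one covariate in each occupied cell. Until $N$ pairs have been formed, each later covariate falls in the subcell of an unpaired marked point with conditional probability at least $cn_1(\xi/L)^d$. For small $c_3$, these lower bounds sum to at least $2N$. Comparison with a binomial variable shows that the pairs exist with probability tending to one.

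Reject if the pairs do not exist, or if the average of $(2Y_i-1)(2Y_j-1)$ over the pairs exceeds $c_5/4$. Under $P_0$ and given the covariates, these products are independent symmetric signs. Hence $\mathrm E_0\phi_n\to0$.

Now fix covariates for which the pairs exist. The uniform measure on the $2N$ paired points is $(K,3^d/N)$-spread. By Lemma 2(i) and (4.1), the average of $\psi(V(X_i),V(X_j))$ exceeds $c_5/2$ with $\Pi_\theta$-probability at least $1-e^{-cN}$. Given $V$, the products are independent with means $\tilde H(aV(X_i))\tilde H(aV(X_j))$. Hoeffding's inequality completes the proof. □

The next lemma shows that the order $n^2/\lambda^d$ in Lemma 5 cannot be improved when $a$ is bounded.

LEMMA 6. *Let Assumption* (C) *hold and let $p_0\equiv1/2$. The Kullback–Leibler divergence of $P_0$ from the marginal law of $D_n$ under $\Pi_\theta$ is at most $Ca^4n^2\lambda^{-d}$.*

PROOF. Under the marginal law we may write $Y_i=1\{aV(X_i)+\Gamma_i^{1/2}Z_i>0\}$, with independent copies $(\Gamma_i,Z_i)$ of $(\Gamma,Z)$. Given the $X_i$ and $\Gamma_i$, the responses record the signs of a $N(0,\Sigma)$ vector, where

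$$\Sigma=\operatorname{diag}(\Gamma_i)+a^2(\sigma_{ij}),\qquad\sigma_{ij}=\operatorname{cov}(V(X_i),V(X_j)).$$

Replacing $\Sigma$ by its diagonal $\Sigma_0$ produces $P_0$. The sum of the two divergences between these normal laws is

$$\tfrac12\operatorname{tr}(\Sigma^{-1}\Sigma_0+\Sigma_0^{-1}\Sigma-2I)=\tfrac12\big\|\Sigma_0^{-1/2}(\Sigma-\Sigma_0)\Sigma^{-1/2}\big\|_F^2\le\frac{a^4}2\sum_{i\ne j}\frac{\sigma_{ij}^2}{\Gamma_i\Gamma_j},$$

because both matrices dominate $\operatorname{diag}(\Gamma_i)$. Since $s\in L_2$ and $Q$ has a bounded density, $\mathrm E\sigma_{ij}^2\le C\lambda^{-d}$ for $i\neq j$. Take expectations and apply the data processing inequality. □

**6. Proofs of the main theorems.** We say that an event is *typical* if its $\Pi_\theta$-probability is at least $1-Ce^{-cn}$, uniformly over the range of $\theta$ being considered.

PROOF OF THEOREMS 1 AND 3. A measure $Q$ with a density satisfies Assumption (D): restrict it to the set where the density is at most $M$. So the two theorems can be proved together.

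Fix $0<\varepsilon<1$. Choose $a_1>0$ such that

$$\mathrm E|H(\mu(x)+aZ)-H(\mu(x))|\le\varepsilon/20\qquad\text{for all }x\text{ and all }a\le a_1.$$

Under the hypothesis on $p_0$, compactness gives $0<\Delta\le\varepsilon$ such that $\|p_0-q_a\|_n\ge\Delta$ for all $a\in\mathcal A\cap[a_1,\infty]$ and all large $n$. Under Assumption (T), take $\Delta=\varepsilon$ instead.

Put $\beta=\Delta/20$, and take $M\ge1$ and $\nu$ from Assumption (D). For $K\le n^{1/d}$ the measure $\nu$ is $(K,2^dMK^{-d})$-spread. Take $A$ from Theorem 6 for $\beta$ and $2^dM$. Let $K=\lfloor(\kappa n)^{1/d}\rfloor$, with $\kappa\le1$ so small that $(AK)^d\le c_0n\varepsilon^2/4$. Let $\phi_n$ be the test of Lemma 4 with $t=\varepsilon/2$ and with $\mathcal V$ the polynomials of degree less than $AK$.

*Case 1: $\lambda\le K$.* Apply Theorem 6 with $f=f_0/a$. Since $\operatorname{sgn}(p-p_0)=\operatorname{sgn}(V-f)$, there is typically a $u\in\mathcal V$ with

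$$Q_n\{g_{au}\ne\operatorname{sgn}(p-p_0)\}\le3\beta.$$

If $\|p-p_0\|_n>\varepsilon$, then (5.1) gives $\int g_{au}(p-p_0)\,dQ_n\ge\varepsilon/2$. So $\phi_n$ has exponentially small type II error at $p$.

*Case 2: $\lambda>K$ and $a\le a_1$.* Apply Lemma 2(ii) to the positive and negative parts of $p-H(\mu)$. Typically,

$$\|p-H(\mu)\|_n\le\varepsilon/20+3\beta\le\varepsilon/5.$$

By (5.2) with $u=0$, the conclusion of Case 1 holds again.

*Case 3: $\lambda>K$ and $a>a_1$.* Under Assumption (T) this case has exponentially small prior probability. Otherwise, choose a finite uniform $\beta$-net $\{q^{(j)}\}$ in $\{q_a:a\in\mathcal A,\ a\ge a_1\}$, and put $g^{(j)}=\operatorname{sgn}(q^{(j)}-p_0)$. Given $a$, choose $j$ with $\|q_a-q^{(j)}\|_\infty\le\beta$. By Lemma 2(ii), typically $\int g^{(j)}(p-q_a)\,d\nu\ge-\beta$. Hence

$$\int g^{(j)}(p-p_0)\,dQ_n\ge\Delta-3\beta\ge\Delta/2 .$$

Lemma 4, applied to the finite class $\{g^{(j)}\}$, supplies a second test. The maximum of the two tests satisfies (3.2). □

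PROOF OF THEOREM 2. Write $I_n(\pi)$ to show the dependence on the hyper-prior, and $I_n(\theta)$ for a point mass. Note that $0<p_0<1$. We need three facts.

First, $I_n(\pi)\to0$ almost surely for every $\pi$. Indeed, $\int V\,dQ$ is a nondegenerate normal variable by the proof of Lemma 1, so the event that $p=p_0$ $Q$-almost everywhere has prior probability zero. The limits of $\mathbb T_n(1_B)$ over rational boxes $B$ distinguish $p_0$ from every other $p$. Thus the marginal law of the infinite sample is singular with respect to $P_0$, and the likelihood ratio martingale tends to zero.

Second, for fixed $n$, $\mathrm E_0|I_n(\theta)-1|\to0$ as $\theta\to(a_0,\infty)$. The $X_i$ are almost surely distinct. By the Riemann–Lebesgue lemma, the law of $(V(X_i))_{i\le n}$ given the covariates tends in total variation to the standard normal law. Since also $q_a\to p_0$, bounded convergence gives the claim.

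Third, put

$$3\varepsilon_0=\lim_{a\to a_0}\int\mathrm E\{H(\mu+aZ)-p_0\}_+\,dQ>0,\qquad\mathcal U=\{p:\|p-p_0\|_n\le\varepsilon_0\}.$$

The set $\mathcal U$ does not depend on $n$. Apply Lemma 2(ii) to $(p-p_0)_+$ and to a part of $Q$ with bounded density and mass at least $1-\varepsilon_0$. It shows that $\Pi_\theta(\mathcal U)\to0$ as $\theta\to(a_0,\infty)$.

Let $w_0=1-w$ and $w_k=w2^{-k}$ for $k\ge1$. Suppose that $\pi_0,\dots,\pi_{k-1}$ have been chosen. By the first fact there is an $n_k\geq k$ such that

$$P_0\Big\{\sum_{j<k}w_jI_{n_k}(\pi_j)>w_k/k\Big\}\le1/k .$$

Let $\pi_k$ be uniform on a rectangle so close to $(a_0,\infty)$ that $\mathrm E_0|I_{n_k}(\theta)-1|\le1/k$ and $\Pi_\theta(\mathcal U)\le k^{-2}$ throughout it. Put $\pi=\sum_{k\ge0}w_k\pi_k$.

The components $j\ge k$ contribute at most $2w_k/k^2$ to the expectation of $\int_{\mathcal U}\ell_{n_k}\,d\Pi$. So, with probability at least $1-5/k$, this integral is at most $2w_k/k$ while $I_{n_k}(\pi)\ge w_k/2$. On that event $\Pi(\mathcal U\mid D_{n_k})\le4/k$. □

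PROOF OF THEOREM 4. Fix $0<\varepsilon<1$. Put $\beta=\varepsilon/40$ and $m=\lfloor\kappa n\rfloor$. The small constants $\xi$ and $\kappa$ will be chosen in that order.

Let $h(x)$ be the smallest radius of a closed ball about $x$ with $Q_n$-mass at least $1/m$. Then $h$ is 1-Lipschitz, and

$$\text{a set containing }x\text{ of diameter less than }h(x)\text{ has mass less than }1/m.\tag{6.1}$$

Choose $h_*$ with $Q_n(h>h_*)\le\beta\le Q_n(h\ge h_*)$, and let $\Lambda=\xi/h_*\in(0,\infty]$.

*Case 1: $\lambda>\Lambda$.* By (6.1), the restriction of $Q_n$ to $D=\{h\ge h_*\}$ is $(\Lambda,C\xi^{-d}/m)$-spread. Covering $\mathfrak X$ by sets of diameter less than $h_*$ shows that $\beta\le Ch_*^{-d}/m$. So $\Lambda^d\ge cn$, and under Assumption (T) this case has exponentially small prior probability.

Under (2.4), compactness gives $\Delta>0$ such that $Q_n(|p_0-q_a|\le\Delta)\le\beta/2$ for all $a\in\mathcal A$ and all large $n$. Take a finite uniform $\beta\Delta/8$-net $\{q^{(j)}\}$ in $\{q_a:a\in\mathcal A\}$, and put $g^{(j)}=1_D\operatorname{sgn}(q^{(j)}-p_0)$. Then $\int g^{(j)}(q^{(j)}-p_0)\,dQ_n\ge\beta\Delta/2$. By Lemma 2(ii), typically

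$$\int g^{(j)}(p-p_0)\,dQ_n\ge\beta\Delta/4\qquad\text{for some }j.$$

Lemma 4 supplies a test.

*Case 2: $\lambda\le\Lambda$.* A sample of size $\lceil m/\beta\rceil$ from $Q_n$ misses the ball of radius $h(x)$ about $x$ with probability at most $e^{-1/\beta}\le\beta$. So there is a fixed set $S$ of at most that size for which

$$G=\{x:\operatorname{dist}(x,S)\le h(x)\le h_*\}$$

has mass at least $1-2\beta$. On $G$ we have $\lambda h\le\xi$. Let $z(x)$ be the nearest point of $S$, with ties broken in a fixed order, and let $G_+=G\cap\{h>0\}$.

In case (ii) let $\alpha$ be the order of the kernel, and in case (i) let $\alpha=\gamma/2$. In both cases $\alpha$ is not an integer and $s_\lambda(\omega)\le C\lambda^{2\alpha}|\omega|^{-d-2\alpha}$.

Let $T(x)$ be the mean square Taylor polynomial of $V$ of degree $\lfloor\alpha\rfloor$ about $z(x)$, evaluated at $x$. Then $T=V$ on $G\setminus G_+$. On $G_+$, the process $U=(V-T)/h^\alpha$ has covariance $\int r_x\bar r_y\,s_\lambda\,d\omega$. Here $h(x)^\alpha r_x(\omega)$ is the corresponding Taylor remainder of $e^{i\omega\cdot x}$. By scaling,

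$$\int|r_x(\omega)|^2|\omega|^{-d-2\alpha}\,d\omega=C\{|x-z(x)|/h(x)\}^{2\alpha}\le C .$$

The integral converges because $\alpha$ is not an integer. So the covariance operator of $U$ on $L_2(G_+,Q_n)$ is dominated by $\lambda^{2\alpha}$ times an operator of trace at most $C$ that does not depend on $\lambda$.

Project out the $m$ leading eigenfunctions $e_j$ of this operator. What remains of $U$ has a covariance operator with trace at most $C\lambda^{2\alpha}$ and norm at most $C\lambda^{2\alpha}/m$. By (4.1), its $L_2$-norm is typically at most $C\lambda^\alpha$.

Let $\mathcal V$ be spanned by the functions $h^\alpha e_j1_{G_+}$ and the piecewise polynomials of degree at most $\lfloor\alpha\rfloor$ on the level sets of $z(\cdot)$. Its dimension is at most $Cm/\beta$. By Chebyshev's inequality, there is typically a $u\in\mathcal V$ with

$$|V-u|\le C_1(\lambda h)^\alpha\quad\text{on }G,\text{ except on a set of mass }\beta.\tag{6.2}$$

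The constant $C_1=C\beta^{-1/2}$ does not depend on $\xi$ or $\kappa$.

In case (i), $a$ is bounded and $H$ is uniformly continuous. For small $\xi$, (6.2) therefore gives $\|p-H(\mu+au)\|_n\le4\beta$.

In case (ii), put $f=f_0/a$ and

$$J=Q_n\{x\in G_+:|V(x)-f(x)|\le C_1(\lambda h(x))^\alpha\}.$$

We show that typically $J\le6\beta$. Apply (4.2) to $\varphi((\cdot-x)/\rho)$, where $\varphi$ is smooth, is supported in the open unit ball and has $\varphi(0)=1$. This gives

$$v_{S'}(x)\ge c(\lambda\rho)^{2\alpha}\qquad\text{if }\operatorname{dist}(x,S')\ge\rho\text{ and }\lambda\rho\le1.\tag{6.3}$$

Let $A\ge1$ be large and put $\xi=1/A$. Call $x,y\in G_+$ *neighbors* if $|x-y|\le A\min\{h(x),h(y)\}$. A neighbor $y$ of $x$ has $|x-y|\le Ah(x)$ and, by the Lipschitz property, $h(y)\ge h(x)/(1+A)$. By (6.1) and a covering argument, the neighbors of $x$ have total mass at most $CA^{2d}/m$.

Draw $k=\lfloor\beta m/(CA^{2d})\rfloor$ independent points from $Q_n$. Then $\mathrm EJ^k$ is the probability that all of them lie in the set defining $J$. Call a point *fresh* if it is not a neighbor of an earlier one. Given the earlier points, each point fails to be fresh with probability at most $\beta$.

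Fix the points, all in $G_+$, and list the fresh ones in decreasing order of $h$. Each such $x$ is at distance more than $Ah(x)$ from its predecessors in the list. By (6.3), given the values of $V$ at those predecessors, $x$ lies in the set defining $J$ with probability at most $CC_1A^{-\alpha}$. For large $A$ this is at most $\beta$. Consequently

$$\mathrm EJ^k\le\mathrm E\beta^{\#\{\text{fresh points}\}}\le(2\beta)^k,\qquad\mathrm P(J>6\beta)\le3^{-k}.$$

Together with (6.2), this shows that typically $Q_n\{g_{au}\ne\operatorname{sgn}(p-p_0)\}\le9\beta$.

By (5.2) in case (i) and (5.1) in case (ii), $\|p-p_0\|_n>\varepsilon$ now implies $\int g_{au}(p-p_0)\,dQ_n\ge\varepsilon/2$. Choose $\kappa$ so that $\dim\mathcal V\le c_0n\varepsilon^2/4$. Lemma 4 gives a test, and its maximum with the test of Case 1 satisfies (3.2). □

PROOF OF THEOREM 5. By Theorem 1, we need only consider $p_0\equiv1/2$.

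(a) Apply Lemma 1 with $B=\{\|\eta\|_\infty^2\le m_n/n\}$ and $\chi=Cm_n/n$. It gives $P_0(I_n<e^{-C_2m_n})\to0$ for some $C_2$.

Take $a_1$, $K$ and the first test from the proof of Theorem 1, with $\Delta=\varepsilon$. Cases 1 and 2 of that proof used no hypothesis on $p_0$. Combine this test with that of Lemma 5, taking $N=\lceil2C_2m_n/c_4\rceil$. For $\mathcal U=\{\|p-p_0\|_n>\varepsilon\}$, the integral in (3.1) is at most

$$Ce^{-cn}+2e^{-2C_2m_n}+\pi(\lambda^d>c_3n^2/N)=o(e^{-C_2m_n}).$$

Consistency follows from (3.1) with $z=e^{-C_2m_n}$.

(b) The field $W^*$ with spectral density $(1+|\omega|^2)^{-\alpha-d/2}$ satisfies $-\log\mathrm P(\|W^*\|_\infty\le\delta)\le C\delta^{-d/\alpha}$ for small $\delta$ ([17], Lemma 3). On a compact set of $\theta$ of positive prior mass, the spectral density of $\eta$ is dominated by a fixed multiple of that of $W^*$. By Anderson's inequality, the same small ball bound holds for $\eta$ under $\Pi$.

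So in (a) we may take $m_n$ to be a large multiple of $n^{d/(d+2\alpha)}$. Since $(n^2/m_n)^{r/d}\asymp m_n$, the tail condition in (a) holds.

(c) Let $a_0\le a\le a_2$. Put $\varepsilon_0=\frac12\mathrm E\{H(a_0Z)-1/2\}_+$ and $\mathcal U=\{\|p-p_0\|_n\le\varepsilon_0\}$. Consider integers $K\to\infty$ and numbers $0<\lambda_n\le K$ with

$$K^{d+2\alpha}\le c_6\,n\lambda_n^{2\alpha},\tag{6.4}$$

where $c_6$ is a small constant.

If $\lambda>K$, then $\Pi_\theta(\mathcal U)\le2e^{-cK^d}$ by Lemma 2(ii).

If $\lambda_n\le\lambda\le K$, apply Theorem 6 with $f=0$ and $\nu=Q$. Where $u$ and $V$ have different signs, $|V|\le|V-u|$. So on the event (4.5), for a small fixed $\beta$,

$$2\int g_u(p-p_0)\,dQ\ge(1-\beta)\tilde H(a_0\delta)-Ca_2\beta\delta\ge c\delta\ge c(\lambda_n/K)^\alpha .$$

By (6.4), Lemma 4 applies to the polynomials of degree less than $AK$, with $t=c(\lambda_n/K)^\alpha$. Its error bounds are at most $e^{-cK^d}$. The test therefore accepts with $P_0$-probability tending to one, and Markov's inequality gives

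$$\int_{\mathcal U}\ell_n\,d\Pi=O_P\big\{e^{-cK^d}+\pi(\lambda<\lambda_n)\big\}.\tag{6.5}$$

For the denominator, let $\bar P$ be the marginal law of $D_n$ given $\lambda>L$. Then $I_n\ge\pi(\lambda>L)\,d\bar P/dP_0$. The mean of the negative part of $\log(dP_0/d\bar P)$ is at most one. So Lemma 6 and convexity of the divergence give

$$\mathrm E_0\{\log(dP_0/d\bar P)\}_+\le1+Cn^2L^{-d}.$$

Hence, for any sequence $L=L_n$,

$$I_n\ge\pi(\lambda>L)\exp\{-O_P(1+n^2L^{-d})\}.\tag{6.6}$$

Let $\lambda_n$ be a constant lower bound for $\lambda$, and let $K=\lfloor cn^{1/(d+2\alpha)}\rfloor$ with $c$ small. Put $L^d=A_nn^2/K^d$, so that $L^r\asymp A_n^{r/d}K^d$. If $A_n\to\infty$ slowly enough, then $\log\pi(\lambda>L)=o(K^d)$ and $n^2L^{-d}=o(K^d)$. By (6.5) and (6.6),

$$\Pi(\mathcal U\mid D_n)\le\exp\{-cK^d+o_P(K^d)\}\to0\quad\text{in probability}.\qquad\square$$

PROOF OF COROLLARY 2. (i) Fix an integer $k\ge1$, and let $\lambda\le\delta^{2/k}$ with $\delta$ small. Expand $V$ about the origin to degree $k-1$. The polynomial part is bounded by $\delta/2$ with probability at least $\delta^{C_k}$, since it involves a fixed number of Gaussian derivatives of $W$.

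The remainder is at most $C_k\delta^2$ times the supremum of the $k$th derivatives of $W$ on a fixed ball. This supremum has a Gaussian tail, so the remainder exceeds $\delta/2$ with probability at most $e^{-c_k/\delta^2}$. Thus $\mathrm P(\|V\|_\infty\le\delta)\ge\delta^{C_k}/2$ for small $\delta$.

For a lognormal $\lambda$ we have $-\log\pi(\lambda\le\delta^{2/k})\le Ck^{-2}\log^2\delta$ for small $\delta$. As $k$ is arbitrary, $-\log\Pi(\|\eta\|_\infty\le\delta)=o(\log^2\delta)$. We may therefore take $m_n=o(\log^2n)$ in Theorem 5(a). Its tail condition holds because $\log\pi(\lambda^d>cn^2/m_n)\le-c'\log^2n$.

(ii) Take $\lambda_n=n^{-1/(4\alpha)}$, $K=\lfloor cn^{1/(2d+4\alpha)}\rfloor$ and $L=n^{2/d}$. Then (6.4) holds for small $c$. The bound in (6.5) decays faster than any power of $n$, whereas $\pi(\lambda>L)$ in (6.6) decays only polynomially. □
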